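\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PsAut}{\operatorname{PsAut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Me}{\mathcal{M}^e}
\newcommand{\Mov}{\overline{\mathcal{M}}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}

\begin{document}

\title{The geometric cone conjecture for towers of fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

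\begin{abstract}
Let $(X,\Delta)$ be a klt pair with $K_X+\Delta$ numerically trivial over a variety $S$. Consider all the ways of writing a small $\qq$-factorial modification of $X\to S$ as a composition of contractions whose fibers have dimension at most two, are abelian varieties, or are of Fano type. We prove that they are finite in number up to pseudo-automorphisms, with no restriction on $\dim X-\dim S$. In relative dimension at most two this recovers the theorem of Moraga and Stark. In relative dimension three it covers all fiber space structures, and all Mori chambers and faces that admit an intermediate fibration.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Calabi--Yau variety can have infinitely many marked minimal models, and each of them can have infinitely many contractions. The movable effective cone records all of these: its Mori chambers are the nef effective cones of the small $\qq$-factorial modifications (SQMs), and its Mori faces are their contractions. Morrison~\cite{Mor93} predicted that symmetries account for all this infinitude. Kawamata~\cite{Kaw97} extended the prediction to fibrations, and Totaro~\cite{Tot10} extended it to klt pairs. We are concerned with its finiteness assertion.

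\begin{conjecture}[The geometric cone conjecture]\label{conj}
Let $(X/S,\Delta)$ be a klt Calabi--Yau pair. Then $\PsAut(X/S,\Delta)$ has finitely many orbits on the Mori chambers and faces of $\Me(X/S)$, and $\Aut(X/S,\Delta)$ has finitely many orbits on the contractions of $X$ over $S$.
\end{conjecture}

Kawamata treated threefolds over a base of positive dimension, and Totaro treated surface pairs. Filipazzi, Hacon, and Svaldi~\cite{FHS} settled terminal elliptic fibrations. Li and Zhao~\cite{LZ22,Li23} developed a passage from the generic fiber to the fibration, which Li and Zheng~\cite{LZ26} refined to obtain fundamental domains. Moraga and Stark~\cite{MS24} proved Conjecture~\ref{conj} whenever $\dim X-\dim S\leq 2$. In higher dimension, the conjecture is known for abelian varieties~\cite{PS12}, for large classes of symplectic varieties and fibrations~\cite{LMP24,HPX24}, and, given good minimal models, for rationally connected pairs~\cite{Xu26}. These results do not reach the irreducible Calabi--Yau factors of dimension at least three in the Beauville--Bogomolov decomposition.

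In this article we drop the bound on the relative dimension, and we allow an arbitrary generic fiber. The bound is imposed on the individual steps of a factorization instead.

\begin{definition}\label{def:tame}
A normal projective variety over an algebraically closed field is \emph{tame} if one of the following holds:
\begin{enumerate}
\item[(a)] it has dimension at most two;
\item[(b)] it is birational to an abelian variety;
\item[(c)] all its quasi-\'etale covers are rationally connected.
\end{enumerate}
A contraction is \emph{tame} if its geometric generic fiber is tame.

A \emph{tower} of $X/S$ is a marked SQM $X\dashrightarrow X_0$ over $S$ together with a factorization
\[
X_0\longrightarrow X_1\longrightarrow\cdots\longrightarrow X_r=S
\]
into contractions, none of which is an isomorphism. We identify a tower with the corresponding chain of Mori faces. The tower is \emph{tame} if every arrow is tame, except that the last arrow may instead have any rationally connected geometric generic fiber.
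\end{definition}

Condition (c) holds for varieties of Fano type and for smooth rationally connected varieties.

\begin{theorem}\label{thm:main}
Let $(X/S,\Delta)$ be a klt Calabi--Yau pair of any relative dimension. Then $\PsAut(X/S,\Delta)$ has finitely many orbits on the tame towers of $X/S$.
\end{theorem}

In relative dimension at most two, every tower is tame and every face occurs in a tower. A pseudo-automorphism relating two towers with $X_0=X$ is an automorphism. Hence Theorem~\ref{thm:main} contains both parts of the main theorem of~\cite{MS24}. In the next relative dimension it gives the following.

\begin{corollary}\label{cor:three}
Let $(X/S,\Delta)$ be a klt Calabi--Yau pair of relative dimension three. Up to $\PsAut(X/S,\Delta)$, there are finitely many Mori faces that define fiber space structures. There are also finitely many Mori chambers and faces that contain a face whose target has relative dimension one or two over $S$.
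\end{corollary}

The finiteness of minimal models for $\kappa\geq\dim X-2$ obtained in~\cite{MS24} extends as follows.

\begin{corollary}\label{cor:models}
Let $(X,\Delta)$ be a projective klt pair with $\kappa(X,\Delta)\geq0$. Up to isomorphism, it has finitely many minimal models whose Iitaka fibration is a composition of tame contractions. In particular, if $\kappa(X,\Delta)=\dim X-3$, then it has finitely many minimal models whose Iitaka fibration factors through a contraction onto a variety of intermediate dimension.
\end{corollary}

The main step is a statement in which nothing is assumed about the target.

\begin{theorem}\label{thm:fibrations}
Let $(X/S,\Delta)$ be a terminal Calabi--Yau pair with rational coefficients. Up to $\PsAut(X/S,\Delta)$, only finitely many subfields of $\cc(X)$ are function fields of targets of tame SQM contractions over $S$.
\end{theorem}

We do not prove Conjecture~\ref{conj} in full. Faces that lie in no tame tower are not covered; the chambers of non-fibered minimal models of a Calabi--Yau threefold are an example. In relative dimension at least four, we use the recent existence theorem for good minimal models (Theorem~\ref{thm:gmm}). A reader who does not wish to rely on those preprints should take it as a hypothesis there. In relative dimension three it is classical.

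The closest earlier results concern the absolute case. Engel, Filipazzi, Greer, Mauri, and Svaldi~\cite{EFGMS} bound abelian and K3 fibrations of irreducible Calabi--Yau varieties birationally, and they bound fibered Calabi--Yau threefolds. Filipazzi and Xu~\cite{FX26} study elliptic fourfolds. Serebrennikov~\cite{Ser26a,Ser26b} converts boundedness within a crepant birational class into finiteness. Our proof builds on~\cite{EFGMS}, on Serebrennikov's work, and on~\cite{JJZ25,Li23,Xu26}. What has to be added is the control of fibrations under finite quotients and over the non-closed field $\cc(S)$, and the lifting of symmetries from one floor of a tower to the next. There are four steps:
\begin{enumerate}
\item show that big movable divisors of bounded volume on the generic fiber form finitely many orbits over $\cc(S)$;
\item show that a finite group preserving a polarized tame fibration fixes such a divisor, and deduce that the pseudo-automorphisms of the base lift numerically, up to finite index;
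\item prove Theorem~\ref{thm:fibrations} factor by factor on a Galois product cover of the generic fiber; and
\item go down the tower by induction on the relative dimension.
\end{enumerate}
Step 1 occupies Section~\ref{sec:generic}. Steps 2 and 3 are carried out in Section~\ref{sec:fibrations}, and Step 4 in Section~\ref{sec:towers}. The main theorem of~\cite{MS24} is not used.

\section{Preliminaries}

In this section, we fix notation, state the results taken from the literature, and prove some auxiliary lemmas. Varieties are normal and quasi-projective over $\cc$ unless another field is named. The algebraic closure of the function field of a complex variety is abstractly isomorphic to $\cc$. We use this to apply theorems on complex varieties to geometric generic fibers.

\subsection{Calabi--Yau pairs and their generic fibers}

A \emph{klt Calabi--Yau (CY) pair} $(X/S,\Delta)$ consists of a projective contraction $X\to S$ and a $\qq$-factorial klt pair $(X,\Delta)$ with $K_X+\Delta\equiv_S0$. It is \emph{terminal} if every exceptional divisor over $X$ has log discrepancy greater than $1$. An \emph{SQM contraction} is a contraction over $S$ of a marked SQM of $X$; it may be an isomorphism. Until Section~\ref{sec:towers}, the boundaries of CY pairs have rational coefficients.

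We write $K=\cc(S)$, we write $F$ for the generic fiber, and we put $\bar F=F_{\bar K}$. Boundaries are omitted from the notation when they are clear. Thus $\PsAut(F)$ preserves $\Delta|_F$.

The variety $\bar F$ and its covers need not be $\qq$-factorial. For such a variety $W$, we define $N^1(W)$ and its cones on a small $\qq$-factorialization; the result is independent of that choice. A class is \emph{integral} if it is represented by a Weil divisor, and \emph{movable} if it lies in the closed movable cone $\Mov$. The cone $\Me$ is the intersection of $\Mov$ with the effective cone. The pseudo-effective cone of a projective variety over a field is closed and contains no line. We use two consequences freely:
\begin{itemize}
\item for fixed $L$, only finitely many integral classes $H$ have both $H$ and $L-H$ pseudo-effective;
\item a group of lattice automorphisms that preserves this cone and fixes a big class is finite.
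\end{itemize}

For a projective pair $W$ over $\cc$, we let $P(W)\subset\GL(N^1(W))$ be the group induced by the \emph{semilinear} pseudo-automorphisms. These are the birational self-maps of the scheme $W$ that lie over a field automorphism of $\cc$, are isomorphisms in codimension one, and preserve the boundary. The group $P(W)$ preserves integral classes, volumes, and the effective and movable cones.

\begin{theorem}[\cite{Ope26,LA26}]\label{thm:gmm}
A projective klt pair with pseudo-effective log canonical divisor has a good minimal model.
\end{theorem}

For Theorems~\ref{thm:main} and~\ref{thm:fibrations}, this is needed only in dimensions at most $\dim X-\dim S$. By~\cite[Theorem 2.12]{HX13}, it implies that $K_X+\Delta\sim_{\qq,S}0$. It also implies that every effective $\qq$-divisor that is movable over $S$ becomes semiample over $S$ on an SQM.

\begin{lemma}\label{lem:extend}
Let $(X/S,\Delta)$ be a terminal CY pair, and let $\omega$ trivialize $m(K_F+\Delta|_F)$. Every $g\in\PsAut(\bar F)$ multiplies $\omega$ by an element of $\cc^*$. Moreover, $\PsAut(F)=\PsAut(X/S,\Delta)$.
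\end{lemma}

\begin{proof}
Write $g^*\omega=\lambda\omega$, and spread out $g$ and $\lambda$ over a finite cover of an open subset of $S$. On a general fiber, the integral of $|\omega|^{2/m}$ is finite by the klt condition, and it is invariant under $g$. Hence $|\lambda|=1$ on an open set, so $\lambda$ is constant.

Suppose $g$ is defined over $K$. Since $K_X+\Delta\sim_{\qq,S}0$, it follows that $g$ preserves the log discrepancies of $(X,\Delta)$. The prime divisors of $X$ are exactly the divisorial valuations of log discrepancy at most $1$. So $g$ permutes them and preserves their coefficients in $\Delta$.
\end{proof}

By~\cite[Theorem 4.5]{Xu20}, the group $\Aut^0(W,\Delta)$ of a projective klt pair with $K_W+\Delta\equiv0$ is an abelian variety of dimension $q(W)=h^1(\mathcal O_W)$. By the Nishi--Matsumura theorem, it maps isogenously onto the Albanese variety. In particular $q(W)\leq\dim W$, with equality only for abelian varieties.

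\begin{lemma}\label{lem:translations}
In this situation, let $W\to T$ be a contraction and let $A$ be an ample Cartier divisor on $T$. Then $\Aut^0(W,\Delta)$ acts on $T$, and the homomorphism $a\mapsto a^*A-A$ maps it onto $\Pic^0(T)$.
\end{lemma}

\begin{proof}
The action exists by Blanchard's lemma. The image $B\subset\Aut^0(T)$ is an abelian variety acting transitively on the Albanese variety of $T$, so $\dim B\geq\dim\Pic^0(T)$. The stabilizer of $\mathcal O_T(A)$ in $B$ is both affine and proper, hence finite.
\end{proof}

\subsection{Fibrations and good models}

For an effective movable $\qq$-divisor $D$ on $F$, let $\varphi_D\subset K(F)$ be the function field of its ample model. We call such a subfield a \emph{fibration}. The fibrations are the function fields of the targets of the SQM contractions of $X/S$.

The generic fiber of a fibration is well defined up to isomorphism in codimension one, so it makes sense to call a fibration tame. Note also that tameness passes from the target to the source of a birational morphism. Indeed, a quasi-\'etale cover of the source is birational to a quasi-\'etale cover of the target.

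Two pseudo-effective classes $D,D'$ are \emph{comparable} if $cD-D'$ and $cD'-D$ are pseudo-effective for some $c>0$.

\begin{lemma}\label{lem:comparable}
Comparable effective movable $\qq$-divisors on $F$ define the same fibration.
\end{lemma}

\begin{proof}
On an SQM, $D$ is the pullback of an ample divisor by a contraction $F'\to T$. The restriction of $-D'$ to its generic fiber is pseudo-effective. So every member of every $|mD'|$ is vertical over $T$, and $\varphi_{D'}\subset\varphi_D$. Now exchange $D$ and $D'$.
\end{proof}

Following~\cite[\S2.5]{MS24}, a contraction $f\colon X'\to T$ is \emph{good} if $T$ is $\qq$-factorial and no prime divisor has image of codimension at least two. Every fibration $\varphi$ is represented by a good contraction from an SQM; see~\cite[\S2.5]{MS24} and~\cite[Lemma 2.16]{FHS}. We call it a \emph{good model} of $\varphi$. By the canonical bundle formula~\cite[Theorem 4.1]{Amb05}, there is a boundary $\Delta_T$ for which $(T/S,\Delta_T)$ is a klt CY pair.

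\begin{lemma}\label{lem:good}
Let $f\colon X'\to T$ be a good model of $\varphi$.
\begin{enumerate}
\item Every pseudo-automorphism preserving $\varphi$, semilinear or not, induces a self-map of $T$ that is an isomorphism in codimension one. The map $f^*$ is equivariant.
\item The targets of the SQM contractions of $X/S$ with function field $\varphi$ are exactly the targets of the birational SQM contractions of $T/S$. Their defining divisors correspond under $f^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to scaling, the prime divisors of $T$ are exactly the restrictions to $\varphi$ of the valuations of the $f$-vertical prime divisors of $X'$. The pullback $f^*$ is computed by these valuations. This proves (1).

The same description shows that a linear system on $T$ has no fixed component if and only if its pullback has none. Also, $f^*$ preserves section rings. So a big movable divisor $A$ on $T/S$ and its pullback define SQM contractions with the same target. Conversely, an SQM contraction with function field $\varphi$ is defined by a finite-dimensional space of functions in $\varphi$. The associated linear system without fixed components on $X'$ is the pullback of the one on $T$.
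\end{proof}

\subsection{Cone theorems and boundedness theorems}

In this subsection, we state the main external inputs. Irreducible Calabi--Yau and irreducible symplectic varieties are understood in the singular sense of~\cite{HP19}; the former are taken to have dimension at least three.

\begin{theorem}\label{thm:known}
Let $(W,\Delta)$ be a projective klt CY pair over $\cc$.
\begin{enumerate}
\item If $W$ has dimension at most two~\cite{Tot10}, is abelian~\cite{PS12}, or is rationally connected~\cite[Theorem 1.3]{Xu26}, then $\Me(W)=\PsAut(W,\Delta)\cdot\Pi$ for a rational polyhedral cone $\Pi$.
\item If $W$ is terminal and irreducible symplectic with $b_2\geq5$, then $\Me(W)\subset\PsAut(W)\cdot\Pi$ for a rational polyhedral cone $\Pi\subset\Mov(W)$~\cite{LMP24}.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{Li23}, \cite[Theorem 2.6]{LZ22}}]\label{thm:Li}
Let $(X/S,\Delta)$ be a terminal CY pair such that $\Me(F)=\PsAut(F)\cdot\Pi$ for a rational polyhedral cone $\Pi$. Then $X/S$ has finitely many SQM contractions up to $\PsAut(X/S,\Delta)$.
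\end{theorem}

The first reference provides a rational polyhedral cone in $\Me(X/S)$ whose translates contain the classes of all movable $\qq$-divisors; see also~\cite[Lemma 4.5]{LZ26}. The second shows that the classes in this cone define finitely many SQM contractions.

\begin{theorem}[Birkar, Serebrennikov]\label{thm:BS}
Let $(W,\Delta)$ be a projective klt CY pair over $\cc$, and let $v>0$. The integral big movable classes of volume at most $v$ form finitely many $\PsAut(W,\Delta)$-orbits.
\end{theorem}

\begin{proof}
Such a class $L$ is nef on an SQM $W_L$. By~\cite[Corollaries 1.4 and 1.6, Theorem 1.7]{Bir23}, there is a fixed $m$ with $mL\sim N\geq0$, where the coefficients of $N$ are bounded and the pairs $(W_L,\operatorname{Supp}(\Delta+N))$ lie in a bounded family. We can polarize this family so that the induced ample divisor $A_L$ on $W_L$ has $A_L-L$ big.

We use Serebrennikov's constructibility theorem, in the form~\cite[Theorem 2.8]{Xu26}. It says that the members of the family that are isomorphic in codimension one to $(W,\Delta)$ are covered by finitely many connected finite type base changes, over each of which the family is a product. On each of these the numerical class of the polarization is constant. So the classes $A_L$ form finitely many orbits, and each $A_L$ leaves finitely many possibilities for $L$.
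\end{proof}

\begin{theorem}[\cite{JJZ25}]\label{thm:JJZ}
Fix $d,r,v,\epsilon>0$ and a finite set $I\subset\qq\cap[0,1]$. Consider the projective $\epsilon$-lc pairs $(W,B)$ of dimension $d$, with coefficients in $I$, that admit a contraction $f\colon W\to Z$ such that:
\begin{enumerate}
\item $K_W+B\sim_\qq f^*N$;
\item $Z$ has a very ample divisor $A$ with $A^{\dim Z}\leq r$ and $A-N$ ample; and
\item some integral divisor on $W$ is ample of volume at most $v$ on the generic fiber.
\end{enumerate}
These pairs are log bounded in codimension one.
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{EFGMS}}]\label{thm:EFGMS}
Fix $d\geq3$. The contractions $Y\to Z$ from irreducible Calabi--Yau $d$-folds whose general fiber is a K3 surface or a positive-dimensional abelian variety are birationally bounded.
\end{theorem}

Boundedness here is that of fibrations: there are projective morphisms $\mathcal Y\to\mathcal Z\to B$, with $B$ of finite type, such that each $Y\to Z$ is birationally equivalent to some $\mathcal Y_b\to\mathcal Z_b$.

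\subsection{Finite groups acting on the movable cone}

The next lemma rests on Looijenga's Siegel property. Related descent arguments appear in~\cite{BLvL20,Gac25}.

\begin{lemma}\label{lem:siegel}
Let $F$ be the generic fiber of a klt CY pair. Let $P$ be the group of lattice automorphisms of $N^1(F)$ that preserve the big and movable cones. Suppose that $\Me(F)\subset\Gamma\cdot\Pi$ for a subgroup $\Gamma\subset P$ and a rational polyhedral cone $\Pi\subset\Mov(F)$.

Then there are finitely many rational polyhedral cones $\Pi_k\subset\Pi$, each containing a big class, with the following property. For every finite subgroup $G\subset P$ and every $G$-invariant $x\in\Me(F)$, some $\gamma\Pi_k$ with $\gamma\in\Gamma$ contains $x$ and is fixed pointwise by $G$.
\end{lemma}

\begin{proof}
Apply~\cite[Theorem 3.8]{Loo14} to $P$ acting on the big cone. It gives two facts. First, for polyhedral cones $\Pi,\Sigma$ in the convex hull of the rational pseudo-effective classes, the set $\{p\Pi\cap\Sigma\mid p\in P\}$ is finite. Second, only finitely many elements of $P$ fix a big point of $\Pi$. Let $G_k$ run through the finitely many subgroups of $P$ that fix a big point of $\Pi$, and let $\Pi_k$ be the fixed locus of $G_k$ in $\Pi$.

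Given $G$ and $x$, choose a $G$-invariant rational big movable class $y$, and let $\Sigma$ be the cone spanned by $x$ and $y$. It is covered by finitely many closed sets $\gamma\Pi\cap\Sigma$. One of them contains both $x$ and $x+\epsilon y$ for some $\epsilon>0$. Then $\gamma^{-1}G\gamma=G_k$ for some $k$, and $x\in\gamma\Pi_k$.
\end{proof}

Taking $x=0$, we see that there is a finite set of integral big movable classes such that every finite subgroup of $P$ fixes a $\Gamma$-translate of one of them.

\subsection{Split covers}

Call a quasi-\'etale cover $W\to\bar F$ \emph{split} if
\[
W=R\times A\times Y_1\times\cdots\times Y_s,
\]
where $R$ is rationally connected and carries the boundary, $A$ is abelian, and each $Y_i$ is irreducible Calabi--Yau or irreducible symplectic. Split covers exist by the decomposition theorems of Matsumura--Wang~\cite{MW21} and H\"oring--Peternell~\cite{HP19}. We denote the positive-dimensional factors by $W_i$.

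All factors except $A$ have irregularity zero. So $\Pic(W)$ and $\Cl(W)$ are the direct sums of the corresponding groups of the factors. Consequently, every contraction and every fibration of $W$ is a product. The next lemma is modeled on Beauville's minimal split covering~\cite{Bea83}.

\begin{lemma}\label{lem:split}
There is a split cover $W\to\bar F$ such that $\bar K(W)/K(F)$ is Galois and its Galois group permutes the factors.
\end{lemma}

\begin{proof}
Start with a split cover $W$ for which $\dim R$ is minimal. Every quasi-\'etale cover of $R$ is then rationally connected, since otherwise the decomposition theorems would lower $\dim R$. So quasi-\'etale covers preserve the type of each factor. The fundamental group of the regular locus is a product. Hence every quasi-\'etale cover of $W$ is dominated by a product of quasi-\'etale covers of the $W_i$, which is again split.

\medskip
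\noindent\textit{Claim:} Let $W\to W'$ be a quasi-\'etale morphism between split covers with $\dim R$ minimal. After reordering, it is a product of finite morphisms $W_i\to W'_i$.

\begin{proof}[Proof of the Claim]
Let $W\to Z_j\to W'_j$ be the Stein factorization of a projection. The second map is quasi-\'etale, so $Z_j$ has the same type as $W'_j$. Write $Z_j=\prod_iZ_{ji}$ with contractions $W_i\to Z_{ji}$. For each $i$, the morphism $W_i\to\prod_jZ_{ji}$ is quasi-\'etale.

If $W_i=R$ and $\dim Z_{ji}>0$, then $Z_j$ is uniruled, so $W'_j=R'$. If $W_i=A$ and $\dim Z_{ji}>0$, then $q(Z_j)>0$, so $W'_j=A'$. The algebras of reflexive forms show that an irreducible Calabi--Yau or symplectic variety is not a quasi-\'etale cover of a nontrivial product. So for such a $W_i$, exactly one $Z_{ji}$ is not a point, and it equals $W_i$. The corresponding $Z_j$ is neither abelian nor rationally connected. It is therefore not a nontrivial product, and $Z_j=W_i$. This matches the factors bijectively.
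\end{proof}

The field $\bar K(W)$ has finitely many conjugates over $K(F)$. Each comes from a split cover with $\dim R$ minimal. Choose such a split cover $W''$ dominating them all. By the Claim, their compositum is generated by fields lying between $\bar K(W_i)$ and $\bar K(W''_i)$. It is thus the function field of a split cover, and it is Galois over $K(F)$. Applying the Claim to this cover and its conjugates shows that the Galois group permutes the factors.
\end{proof}

\section{Divisors on the generic fiber}\label{sec:generic}

In this section, we extend Theorem~\ref{thm:BS} from $\bar K$ to $K$. Throughout, $(X/S,\Delta)$ is a terminal CY pair. A closely related relative finiteness theorem appears in~\cite{Ser26b}. We give a direct proof of the form that we need, using a specialization argument in the style of Matsusaka and Mumford.

\begin{proposition}\label{prop:volume}
For every $v>0$, the big movable Weil divisors on $F$ of volume at most $v$ form finitely many $\PsAut(F)$-orbits up to $\qq$-linear equivalence.
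\end{proposition}

\begin{proof}
By Theorem~\ref{thm:BS}, it suffices to treat the divisors $L$ whose numerical class lies in the $\PsAut(\bar F)$-orbit of a fixed such divisor $L_0$ on $F$.

\medskip
\noindent\textit{Step 1:} We attach to $L$ a torsor under a fixed finite group.

\medskip
The group $\Cl(\bar F)/\Pic^0(\bar F)$ is finitely generated, and numerically trivial divisors are torsion in it. Choose $m$ that kills its torsion subgroup and such that $mL_0$ comes from an ample Cartier divisor on the ample model $W_0$ of $L_0$ over $\bar K$. We have $\Pic^0(W_0)=\Pic^0(\bar F)$, because the singularities are rational. Automorphisms of the pair $W_0$ are pseudo-automorphisms of the terminal pair $\bar F$. By Lemma~\ref{lem:translations}, applied to the identity of $W_0$, the set
\[
I_L=\{g\in\PsAut(\bar F)\mid g^*(mL_0)\sim mL\}
\]
is therefore nonempty. It is a torsor under $N=I_{L_0}$. The group $N$ is a linear algebraic group of automorphisms of the pair $W_0$. Its identity component lies in an abelian variety, so $N$ is finite.

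The Galois group of $K$ acts compatibly on $N$ and $I_L$. Suppose that $g\mapsto g'$ is a Galois-equivariant isomorphism of torsors $I_L\to I_{L'}$. Then $g^{-1}g'$ is independent of $g$, so it is defined over $K$. It pulls $mL$ back to $mL'$ up to linear equivalence. It remains to show that the $I_L$ fall into finitely many isomorphism classes.

\medskip
\noindent\textit{Step 2:} We show that the torsors $I_L$ are unramified over a fixed open set.

\medskip
Choose a smooth open set $U\subset S$ over which $(X,\Delta)$ has a fiberwise log resolution and $\omega$ trivializes a multiple of $K_{X/U}+\Delta$. Let $w$ be an extension to $\bar K$ of the valuation of a prime divisor of $U$. The special fiber extends $w$ to a valuation $\tilde w$ of $\bar K(F)$.

Let $g\in\PsAut(\bar F)$. Base change the resolution to the discrete valuation ring of $w$ in a finite field of definition of $g$. The special fiber is smooth and geometrically connected. It has simple normal crossings with the crepant boundary, whose coefficients are less than $1$. After adding the special fiber to the boundary, it is the only divisorial valuation with log discrepancy zero. By Lemma~\ref{lem:extend}, $g$ preserves these log discrepancies. So $g$ preserves $\tilde w$ and acts on its residue field. Denote this action by $\rho(g)$.

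Each nontrivial element of the finite group $N$ moves some rational function, and it continues to do so on a general fiber. After shrinking $U$ once, independently of $L$, we may assume that $N$ is unramified over $U$ and that $\rho$ is injective on $N$ for every $w$.

An element $\sigma$ of the inertia group of $w$ acts trivially on the residue field of $\tilde w$. Thus $\rho(\sigma(g))=\rho(g)$. For $g\in I_L$, the element $\sigma(g)g^{-1}$ lies in $N\cap\ker\rho$, so $\sigma(g)=g$.

By purity of the branch locus, $I_L$ defines an element of $H^1(\pi_1^{\text{\'et}}(U),N)$. This set is finite, because $\pi_1^{\text{\'et}}(U)$ is topologically finitely generated.
\end{proof}

\begin{definition}
Let $W$ be a projective CY pair over $\cc$, and let $G\subset P(W)$ be finite. An integral pseudo-effective class $H$ is \emph{$(G,v)$-bounded} if it is $G$-invariant and there is a $G$-invariant integral big movable class $L$ with $\vol(L)\leq v$ and $L-H$ pseudo-effective.
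\end{definition}

\begin{corollary}\label{cor:criterion}
Let $W\to\bar F$ be a quasi-\'etale cover with $\bar K(W)/K(F)$ Galois, and let $G$ be the image of the Galois group in $P(W)$. Then $G$ is finite and $N^1(F)=N^1(W)^G$. For each $v$, the $(G,v)$-bounded classes lie in finitely many $\PsAut(F)$-orbits in $N^1(F)$.
\end{corollary}

\begin{proof}
Every divisor on $W$ has a finite Galois orbit, and the sum over the orbit comes from $F$. This proves the first two assertions. It also shows that an invariant class is effective, movable, pseudo-effective, or big on $W$ if and only if it is so on $F$. A fixed multiple of every invariant integral class is integral on $F$, and volumes change by a fixed factor. By Proposition~\ref{prop:volume}, the classes $L$ lie in finitely many orbits. Each $L$ allows finitely many $H$.
\end{proof}

\begin{proposition}\label{prop:onestep}
Suppose that $\bar F$ is tame or rationally connected. Then $\Me(F)=\PsAut(F)\cdot\Pi$ for a rational polyhedral cone $\Pi$. Consequently, $X/S$ has finitely many SQM contractions up to $\PsAut(X/S,\Delta)$.
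\end{proposition}

\begin{proof}
A terminal CY pair that is birational to an abelian variety is an abelian variety with zero boundary. So Theorem~\ref{thm:known}(1) applies to a small $\qq$-factorialization of $\bar F$.

Let $G$ be the image of the Galois group of $K$ in $P(\bar F)$. By Lemma~\ref{lem:siegel}, the cone $\Me(F)=\Me(\bar F)^G$ is a union of cones $\gamma\Pi_k$ fixed pointwise by $G$. Choose integral generators of each $\Pi_k$. Then $\gamma\Pi_k$ is generated by $G$-invariant integral classes whose sum is big, movable, and of bounded volume. By Corollary~\ref{cor:criterion}, these sums lie in finitely many $\PsAut(F)$-orbits. Each sum allows finitely many sets of generators. So the cones $\gamma\Pi_k$ lie in finitely many orbits, and we take $\Pi$ to be the cone spanned by representatives. The last assertion is Theorem~\ref{thm:Li}.
\end{proof}

\section{Finiteness of tame fibrations}\label{sec:fibrations}

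In this section, we prove Theorem~\ref{thm:fibrations} and a lifting statement. Both use Corollary~\ref{cor:criterion}. The difficulty is that averaging a divisor over a finite group can increase its volume without bound. The following lemma overcomes this.

\begin{lemma}\label{lem:invariant}
Let $W$ be a projective terminal CY pair over $\cc$, and let $H$ be an integral effective movable class that defines a tame fibration. There is $v>0$ such that $H$ is $(G,v)$-bounded for every finite group $G\subset P(W)$ fixing $H$.
\end{lemma}

\begin{proof}
Replace $W$ by a good model $f\colon W\to T$ of $\varphi_H$, with generic fiber $W_\eta$. Then $H$ is the pullback of a big class on $T$. Let $V\subset N^1(W)$ be the span of the $f$-vertical divisors. By Lemma~\ref{lem:comparable}, the stabilizer of $H$ in $P(W)$ preserves $V$. It also acts on $N^1(W_\eta)$, compatibly with restriction.

By Proposition~\ref{prop:onestep} for $W/T$ and Lemma~\ref{lem:siegel}, the group $G$ fixes an integral big movable class $a$ on $W_\eta$ whose volume is bounded independently of $G$. Lift $a$ to an integral class on $W$ and sum over $G$. We get a $G$-invariant integral class $b$ with $b|_{W_\eta}=|G|a$. The order of $G$ is bounded in terms of the rank of $N^1(W)$, by Minkowski's theorem.

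Now apply Proposition~\ref{prop:volume} to $W/T$. It gives classes $b_1,\dots,b_e$, independent of $G$, such that $\gamma b\in b_i+V$ for some $i$ and some $\gamma\in\PsAut(W/T)$. Adding multiples of $H$, we may take the $b_i$ big. Since $\gamma$ fixes $H$, we have
\[
\gamma G\gamma^{-1}\subset P_i:=\{p\in P(W)\mid pH=H,\ pb_i\in b_i+V\}.
\]

We claim that $P_i$ is finite. For each vertical prime divisor $E$, the classes $cH\pm E$ are pseudo-effective when $c$ is large. So
\[
\{x\in V\mid H\pm x\text{ are pseudo-effective}\}
\]
is a compact $P_i$-invariant neighborhood of $0$ in $V$. Hence a finite index subgroup of $P_i$ acts trivially on $V$. If $p$ lies in this subgroup and $pb_i=b_i+u$, then $p^kb_i=b_i+ku$ is big for every $k\in\zz$. So $\pm u$ are pseudo-effective, and $u=0$. The subgroup thus fixes the big class $b_i$, and the claim follows.

Choose a $P_i$-invariant integral big movable class $L_i$ with $L_i-H$ pseudo-effective. Then $G$ fixes $\gamma^{-1}L_i$, and $v=\max_i\vol(L_i)$ works.
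\end{proof}

The idea of deducing a lifting statement from the finiteness of polarized contractions is due to Xu~\cite[Lemma 2.7]{Xu26}, who applies it to extremal contractions. The use of translations of the generic fiber goes back to~\cite{Kaw97,Li23}. In the next statement, $\PsAut(T/S)$ is the group of all pseudo-automorphisms of $T$ over $S$, with no boundary.

\begin{proposition}\label{prop:lift}
Let $(X/S,\Delta)$ be a terminal CY pair, and let $f\colon X\to T$ be a tame good contraction over $S$. Let $Q\subset\PsAut(T/S)$ be the subgroup of elements that lift to $\PsAut(X/S,\Delta)$. Then the image of $Q$ in $\GL(N^1(T/S))$ has finite index in the image of $\PsAut(T/S)$.
\end{proposition}

\begin{proof}
We may assume that $\dim T>\dim S$, since otherwise $\PsAut(T/S)$ is trivial. Fix a very ample divisor $A$ on $T_K$. For $g\in\PsAut(T/S)$, put $H_g=f^*g^*A$. This is an integral movable divisor on $F$, and it defines the same fibration as $f$.

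\medskip
\noindent\textit{Step 1:} We show that the classes $H_g$ lie in finitely many $\PsAut(\bar F)$-orbits.

\medskip
Let $W$ be a small $\qq$-factorialization of $\bar F$, and fix an ample Cartier divisor $D$ on $W$. By Lemma~\ref{lem:good}(2), the map $g\circ f$ is a contraction $f_g\colon W_g\to T_{\bar K}$ on an SQM $W_g$ of $W$. After flops over $T_{\bar K}$, we may assume that $D$ is nef over $T_{\bar K}$. Then $W_g$ and $W$ agree over the generic point of $T_{\bar K}$. So $D$ is ample on the generic fiber of $f_g$, with volume independent of $g$.

For a general $A'\in|A|$, Theorem~\ref{thm:JJZ} applies to the pairs $(W_g,\Delta+\frac12f_g^*A')$, with constants independent of $g$. So on a variety isomorphic to $W$ in codimension one, there is a very ample divisor of bounded volume for which $f_g^*A'$ has bounded degree. A bounded multiple $L_g$ of this divisor has $L_g-H_g$ effective. Now apply Theorem~\ref{thm:BS} to the classes $L_g$.

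\medskip
\noindent\textit{Step 2:} We show that $QN$ has finite index in $\PsAut(T/S)$, where $N$ is the kernel of the action on $N^1(T_K)$.

\medskip
Let $G\subset P(\bar F)$ be the image of the Galois group of $K$. By Step 1, we can write $H_g=\gamma H$, where $\gamma\in\PsAut(\bar F)$ and $H$ lies in a finite set. The finite group $\gamma^{-1}G\gamma$ fixes $H$. By Lemma~\ref{lem:invariant}, all the $H_g$ are $(G,v)$-bounded for a single $v$. By Corollary~\ref{cor:criterion}, they lie in finitely many $\PsAut(F)$-orbits.

An element of $\PsAut(F)$ that sends one of these classes to another preserves the fibration. By Lemmas~\ref{lem:extend} and~\ref{lem:good}, it induces an element of $Q$. So the $\PsAut(T/S)$-orbit of $A$ in $N^1(T_K)$ is a finite union of $Q$-orbits. The stabilizer of $A$ is finite modulo $N$, and the assertion follows.

\medskip
\noindent\textit{Step 3:} We show that the image of $Q\cap N$ in $\GL(N^1(T/S))$ has finite index in the image of $N$. Together with Step 2, this finishes the proof.

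\medskip
Elements of $N$ fix an ample class on $T_K$, so they are automorphisms of $T_K$. A finite index subgroup of $N$ lies in $\Aut^0(T_K)(K)$. With finitely many exceptions, a prime divisor of $T$ that is vertical over $S$ is the only prime divisor over some codimension one point of $S$. Hence there is a finite index subgroup $N_0\subset N$ that lies in $\Aut^0(T_K)(K)$ and fixes every vertical prime divisor.

Consider the homomorphism
\[
\theta\colon\Aut^0(T_K)\longrightarrow\Pic^0(T_K),\qquad u\longmapsto u^*A-A.
\]
By Lemma~\ref{lem:translations}, the abelian variety $\Aut^0(F,\Delta|_F)$ maps onto $\Pic^0(T_K)$. By Poincar\'e reducibility, the image of its $K$-points contains $m\Pic^0(T_K)(K)$ for some $m>0$. This subgroup has finite index, by the Lang--N\'eron theorem. These $K$-points act on $T$ through $Q\cap N$. So $(Q\cap N_0)(N_0\cap\ker\theta)$ has finite index in $N_0$.

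It remains to see that $N_0\cap\ker\theta$ acts on $N^1(T/S)$ through a finite group. The group $\ker\theta$ is linear algebraic, so its identity component acts trivially on $\Pic(T_K)$. Let $u\in N_0$ lie in that component, and let $B$ be a divisor on $T$ that is very ample over $S$. Then $u$ acts on the projective space $|B_{\bar K}|$ and has a fixed point there. The sum of the Galois conjugates of this member is a $u$-invariant divisor in $|kB_K|$ for some $k>0$. Its closure in $T$ is $u$-invariant and differs from $kB$ by a principal divisor and a vertical divisor. Thus $u^*B\equiv_SB$. Such classes $B$ span $N^1(T/S)$, so $u$ acts trivially.
\end{proof}

We now examine the factors of a split cover.

\begin{lemma}\label{lem:ICY}
Let $Y$ be a $\qq$-factorial terminal irreducible Calabi--Yau variety. Up to $\PsAut(Y)$, it has finitely many fibrations whose general fiber is a K3 surface or a positive-dimensional abelian variety. Their bases are rationally connected.
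\end{lemma}

\begin{proof}
Every SQM of $Y$ is irreducible Calabi--Yau, so these fibrations occur birationally in the family of Theorem~\ref{thm:EFGMS}. After stratifying and resolving, we may assume that $\mathcal Y\to B$ is smooth and $B$ is smooth. Let $\mathcal H$ be the pullback of a relatively very ample divisor on $\mathcal Z/B$. Choose a relatively very ample divisor $\mathcal L$ on $\mathcal Y/B$ such that $\mathcal L-\mathcal H$ is also relatively very ample.

Let the fibration $\varphi$ correspond to $b\in B$. As $Y$ is a terminal minimal model, $\pi\colon\mathcal Y_b\dashrightarrow Y$ is a birational contraction. Put $L=\pi_*\mathcal L_b$ and $H=\pi_*\mathcal H_b$. Both are integral and movable, $L$ is big, and $L-H$ is effective. We have $\varphi\subset\varphi_H$ by construction. Equality holds because $H$ is vertical for $\varphi$.

The divisor $K_{\mathcal Y_b}$ is linearly equivalent to an effective divisor whose components are exactly the $\pi$-exceptional divisors. Therefore
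\[
\vol(L)=\sup_{m\geq2}\vol(\mathcal L_b+mK_{\mathcal Y_b}).
\]
Each term on the right is locally constant in $b$, by the invariance of log plurigenera~\cite[Theorem 1.8]{HMX13}. So $\vol(L)$ takes finitely many values. By Theorem~\ref{thm:BS}, the classes $H$ lie in finitely many orbits, and hence so do the fibrations.

If a base were not rationally connected, $Y$ would dominate a non-uniruled variety of intermediate dimension. By~\cite[Theorem 14]{KL09}, a quasi-\'etale cover of $Y$ would then be a nontrivial product, which is impossible.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $W$ be a projective terminal CY pair over $\cc$ that is rationally connected, abelian, irreducible symplectic, or irreducible Calabi--Yau. Let $G\subset P(W)$ be finite. Consider the $G$-invariant rational classes $D\in\Me(W)$. In the irreducible Calabi--Yau case, require that the general fiber of $\varphi_D$ be a point, an abelian variety, or a K3 surface. There is $v>0$ such that each of these classes is comparable to a $(G,v)$-bounded class.
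\end{lemma}

\begin{proof}
We may assume that $W$ is $\qq$-factorial. Since $G$ is fixed, any finite number of comparability classes can be handled by enlarging $v$. In particular, we may ignore the big classes $D$.

\medskip
\noindent\textit{Case 1:} $W$ is irreducible symplectic with $b_2\leq4$.

\medskip
Here $\rho(W)\leq2$, so there are at most four comparability classes.

\medskip
\noindent\textit{Case 2:} $W$ is rationally connected, abelian, or irreducible symplectic with $b_2\geq5$.

\medskip
By Theorem~\ref{thm:known} and Lemma~\ref{lem:siegel}, $D$ lies in a cone $\gamma\Pi_k$ that is fixed pointwise by $G$. Fix once and for all an integral big class $L_k\in\Pi_k$, and an integral class in the relative interior of each face of $\Pi_k$. Let $H$ be the class chosen for the smallest face containing $\gamma^{-1}D$. Then $\gamma H$ is comparable to $D$. The class $\gamma(H+L_k)$ shows that $\gamma H$ is $(G,v)$-bounded, with $v$ independent of $D$.

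\medskip
\noindent\textit{Case 3:} $W$ is irreducible Calabi--Yau.

\medskip
By Lemma~\ref{lem:ICY}, it is enough to treat those $D$ for which $\varphi_D$ lies in the orbit of one fibration $\varphi$. After translating $D$ and replacing $G$ by the corresponding conjugate, we have $\varphi_D=\varphi$. We must find a bound that is valid for all these conjugates.

Let $f\colon W\to T$ be a good model of $\varphi$. The variety $T$ is rationally connected and carries a klt CY boundary. By Theorem~\ref{thm:known}(1) and Proposition~\ref{prop:lift}, we have $\Me(T)=Q\cdot\Pi$ for a rational polyhedral cone $\Pi$, where $Q$ consists of the pseudo-automorphisms that lift to $W$.

The group $G$ acts on $N^1(T)$ by Lemma~\ref{lem:good}. By Lemma~\ref{lem:siegel}, after a further conjugation by a lift of an element of $Q$, it fixes one of finitely many integral big movable classes $A_1,\dots,A_e$ on $T$. If it fixes $A_k$, then $f^*A_k$ is $(G,v)$-bounded by Lemma~\ref{lem:invariant}, with $v$ depending only on $k$. Both $D$ and $f^*A_k$ are pullbacks of big classes on $T$, so they are comparable.
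\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibrations}]
Take the cover $W=\prod_iW_i\to\bar F$ of Lemma~\ref{lem:split}, and let $G\subset P(W)$ be the image of its Galois group over $K(F)$. Quasi-\'etale covers and direct factors of terminal pairs are terminal, so each $W_i$ is a terminal pair. Let $G_i\subset P(W_i)$ be the finite group induced by the stabilizer of the factor $W_i$.

Let $\varphi=\varphi_D$ be a tame fibration of $F$. The pullback of $D$ to $W$ is a sum of pullbacks of effective movable divisors $D_i$ on the factors. The class of $D_i$ is $G_i$-invariant. Let $\Phi$ be the geometric generic fiber of the induced fibration of $W$, and let $\Phi_i$ be that of $\varphi_{D_i}$. Up to isomorphism in codimension one, $\Phi$ is a quasi-\'etale cover of the geometric generic fiber of $\varphi$. After extension of scalars, it is birational to $\prod_i\Phi_i$.

Suppose that $W_i$ is irreducible Calabi--Yau. Then $\Phi_i$ is terminal with trivial canonical class. We go through the three cases of Definition~\ref{def:tame}.
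\begin{enumerate}
\item[(a)] Here $\dim\Phi_i\leq2$, so $\Phi_i$ is a point, an elliptic curve, an abelian surface, or a K3 surface.
\item[(b)] Here $\Phi$ is abelian. The inequalities $q(\Phi_j)\leq\dim\Phi_j$ must all be equalities, so $\Phi_i$ is abelian.
\item[(c)] Here $\Phi$ is rationally connected. Since $\Phi_i$ is not uniruled, it is a point.
\end{enumerate}
Thus Lemma~\ref{lem:factor} applies to every factor.

For one index $i$ in each Galois orbit of factors, take the class $H_i$ comparable to $D_i$ given by that lemma, together with a class $L_i$ that bounds it. Transport these classes to the other factors by the Galois group. This is well defined, because they are $G_i$-invariant. Let $H$ and $L$ be the sums of their pullbacks to $W$. The volume of $L$ is a fixed multiple of $\prod_i\vol(L_i)$. So $H$ is $(G,v)$-bounded for a constant $v$ independent of $\varphi$, and $H$ is comparable to $D$.

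By Corollary~\ref{cor:criterion}, the classes $H$ lie in finitely many $\PsAut(F)$-orbits. By Lemma~\ref{lem:comparable}, $H$ determines $\varphi$. Lemma~\ref{lem:extend} completes the proof.
\end{proof}

\section{The geometric cone conjecture for tame towers}\label{sec:towers}

In this section, we prove the main theorem and its corollaries.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We argue by induction on $d=\dim X-\dim S$. If $d=0$, then $X$ is of Fano type over $S$. By~\cite{BCHM10}, it has finitely many SQM contractions, and hence finitely many towers. Assume that $d>0$.

\medskip
\noindent\textit{Step 1:} We reduce to terminal pairs with rational coefficients.

\medskip
The condition $K_X+\Delta\equiv_S0$ is given by rational affine equations in the coefficients of $\Delta$. So we can replace $\Delta$ by a nearby rational boundary with the same support. The two pseudo-automorphism groups have a common finite index subgroup, namely the one fixing every component.

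If $(X,\Delta)$ is not terminal, let $\hat X\to X$ be a $\qq$-factorial terminalization. Extend each tame tower by a terminalization $\hat X_0\to X_0$. The result is a tame tower of $\hat X/S$. A pseudo-automorphism of $\hat X$ that relates two extended towers preserves the set of divisors exceptional over $X$. So it descends to $X$ and relates the original towers. We may thus assume that $(X,\Delta)$ is terminal.

\medskip
For a tame tower, let $j$ be the least index with $\dim X_j<\dim X$. We call $X_j\to\cdots\to X_r$, together with the map $X\dashrightarrow X_j$, the \emph{tail} of the tower. The morphism $X_0\to X_{j-1}$ is birational. So either $X_0\to X_j$ is tame, or $j=r$ and its geometric generic fiber is rationally connected.

\medskip
\noindent\textit{Step 2:} We show that the tails form finitely many orbits.

\medskip
There is only one tail with $j=r$, so assume that $j<r$. By Theorem~\ref{thm:fibrations}, we may fix the fibration $\varphi=\cc(X_j)$. Choose a good model $f\colon X'\to T$ of $\varphi$ and a klt CY boundary $\Delta_T$ on $T/S$.

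By Lemma~\ref{lem:good}(2), there is an SQM $T_0$ of $T$ with a birational contraction $T_0\to X_j$. After omitting the first arrow if it is an isomorphism,
\[
T_0\longrightarrow X_j\longrightarrow\cdots\longrightarrow X_r=S
\]
is a tame tower of $T/S$. The relative dimension of $T/S$ is less than $d$. By induction, these towers form finitely many orbits under $\PsAut(T/S,\Delta_T)$, and hence under $\PsAut(T/S)$.

The action on towers factors through $\GL(N^1(T/S))$. By Proposition~\ref{prop:lift}, there are finitely many orbits under the subgroup $Q$ of elements that lift to $X$. By Lemma~\ref{lem:good}, the lifts relate the corresponding tails.

\medskip
\noindent\textit{Step 3:} We show that the tame towers with a given tail form finitely many orbits.

\medskip
Choose an SQM $X'$ of $X$ on which $X\dashrightarrow X_j$ is a morphism. Then $(X'/X_j,\Delta)$ is a terminal CY pair whose geometric generic fiber is tame or rationally connected. The group $\PsAut(X'/X_j,\Delta)$ is contained in $\PsAut(X/S,\Delta)$ and fixes the tail. The variety $X_{j-1}$ is the target of an SQM contraction of $X'/X_j$. By Proposition~\ref{prop:onestep}, there are finitely many possibilities for it up to this group.

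Once $X_{j-1}$ is fixed, the chain $X_0\to\cdots\to X_{j-1}$ is a tower of relative dimension zero over $X_{j-1}$. There are finitely many such towers by the case $d=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
The faces whose target is birational to $S$ are finite in number. Indeed, by Lemma~\ref{lem:good}(2), they are SQM contractions of a klt CY pair of relative dimension zero.

Every other chamber or face in the statement corresponds to a variety $Y$ in a factorization $X_0\to Y\to T\to S$. Here $X_0$ is an SQM, $\dim T-\dim S\in\{1,2\}$, and some arrows may be isomorphisms. Each arrow has relative dimension at most two. After deleting isomorphisms we obtain a tame tower, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
All minimal models of $(X,\Delta)$ are crepant birational to one another. They are Calabi--Yau over the common ample model $S$. Let $\hat X$ be a $\qq$-factorial terminalization of one of them. A terminalization $\hat X'$ of any other minimal model $X'$ is an SQM of $\hat X$ over $S$. If $X'\to S$ is a composition of tame contractions, then $X'$ occurs in a tame tower of $\hat X/S$ that starts at $\hat X'$. Theorem~\ref{thm:main} gives the first assertion. For the second, both arrows of the factorization have relative dimension at most two.
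\end{proof}

\section{Addendum: Why symmetries lift only virtually}

Proposition~\ref{prop:lift} cannot be replaced by the assertion that every element of $\PsAut(T/S,\Delta_T)$ lifts across a good contraction.

Let $X\to\pp^1$ be an elliptic K3 surface with $24$ nodal fibers, such that no nontrivial automorphism of $\pp^1$ permutes the critical values. The discriminant part of the canonical bundle formula is zero, and the moduli part has degree two. So we may take $\Delta_T=\frac12(p_1+p_2+p_3+p_4)$ for four distinct points. This boundary is preserved by a Klein four-group. None of its nontrivial elements lifts to $X$, since a lift would permute the singular fibers.

The lifting statement in~\cite[\S2.5]{MS24} therefore needs a qualification of this kind. Proposition~\ref{prop:lift} provides one that is sufficient for counting orbits.

\begin{thebibliography}{BCHM10}

\bibitem[Amb05]{Amb05} F.~Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005).

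\bibitem[Bea83]{Bea83} A.~Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, in Classification of algebraic and analytic manifolds, Progr. Math. 39, 1983.

\bibitem[Bir23]{Bir23} C.~Birkar, \emph{Geometry of polarised varieties}, Publ. Math. IH\'ES 137 (2023).

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BLvL20]{BLvL20} M.~Bright, A.~Logan, and R.~van Luijk, \emph{Finiteness results for K3 surfaces over arbitrary fields}, Eur. J. Math. 6 (2020).

\bibitem[EFGMS]{EFGMS} P.~Engel, S.~Filipazzi, F.~Greer, M.~Mauri, and R.~Svaldi, \emph{Boundedness of some fibered $K$-trivial varieties}, arXiv:2507.00973.

\bibitem[FHS]{FHS} S.~Filipazzi, C.~Hacon, and R.~Svaldi, \emph{Boundedness of elliptic Calabi--Yau threefolds}, J. Eur. Math. Soc. (2025).

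\bibitem[FX26]{FX26} S.~Filipazzi and F.~Xu, \emph{On the boundedness of elliptic Calabi--Yau 4-folds}, arXiv:2607.27048.

\bibitem[Gac25]{Gac25} C.~Gachet, \emph{Well-clipped cones behave themselves under all finite quotients, the cone conjecture under most}, preprint, 2025.

\bibitem[HMX13]{HMX13} C.~Hacon, J.~McKernan, and C.~Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. 177 (2013).

\bibitem[HX13]{HX13} C.~Hacon and C.~Xu, \emph{Existence of log canonical closures}, Invent. Math. 192 (2013).

\bibitem[HPX24]{HPX24} A.~H\"oring, G.~Pacienza, and Z.~Xie, \emph{On the relative cone conjecture for families of IHS manifolds}, arXiv:2410.11987.

\bibitem[HP19]{HP19} A.~H\"oring and T.~Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. 216 (2019).

\bibitem[JJZ25]{JJZ25} X.~Jiang, J.~Jiao, and M.~Zhu, \emph{Boundedness of polarized log Calabi--Yau fibrations with bounded bases}, preprint, 2025.

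\bibitem[Kaw97]{Kaw97} Y.~Kawamata, \emph{On the cone of divisors of Calabi--Yau fiber spaces}, Internat. J. Math. 8 (1997).

\bibitem[KL09]{KL09} J.~Koll\'ar and M.~Larsen, \emph{Quotients of Calabi--Yau varieties}, in Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. 270, 2009.

\bibitem[LA26]{LA26} \emph{Log abundance via pluricanonical nonvanishing}, arXiv:2612.25116.

\bibitem[LMP24]{LMP24} C.~Lehn, G.~Mongardi, and G.~Pacienza, \emph{The Morrison--Kawamata cone conjecture for singular symplectic varieties}, Selecta Math. 30 (2024).

\bibitem[Li23]{Li23} Z.~Li, \emph{On the relative Morrison--Kawamata cone conjecture (II)}, arXiv:2309.04673.

\bibitem[LZ22]{LZ22} Z.~Li and H.~Zhao, \emph{On the relative Morrison--Kawamata cone conjecture}, arXiv:2206.13701.

\bibitem[LZ26]{LZ26} Z.~Li and Z.~Zheng, \emph{On the relative Morrison--Kawamata cone conjecture (III): fundamental domains for degenerate cones}, arXiv:2612.23839.

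\bibitem[Loo14]{Loo14} E.~Looijenga, \emph{Discrete automorphism groups of convex cones of finite type}, Compos. Math. 150 (2014).

\bibitem[MW21]{MW21} S.~Matsumura and J.~Wang, \emph{Structure theorem for projective klt pairs with nef anti-canonical divisor}, arXiv:2105.14308.

\bibitem[MS24]{MS24} J.~Moraga and T.~Stark, \emph{The geometric cone conjecture in relative dimension two}, arXiv:2409.13068.

\bibitem[Mor93]{Mor93} D.~Morrison, \emph{Compactifications of moduli spaces inspired by mirror symmetry}, Ast\'erisque 218 (1993).

\bibitem[Ope26]{Ope26} OpenAI, preprint on the abundance conjecture, 2026, Theorem 11.1, as quoted in~\cite[\S1]{Xu26}.

\bibitem[PS12]{PS12} A.~Prendergast-Smith, \emph{The cone conjecture for abelian varieties}, J. Math. Sci. Univ. Tokyo 19 (2012).

\bibitem[Ser26a]{Ser26a} D.~Serebrennikov, \emph{Constructibility aspects of the cone conjecture}, arXiv:2604.27303.

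\bibitem[Ser26b]{Ser26b} D.~Serebrennikov, \emph{Constructible properties of minimal models}, arXiv:2611.25693.

\bibitem[Tot10]{Tot10} B.~Totaro, \emph{The cone conjecture for Calabi--Yau pairs in dimension 2}, Duke Math. J. 154 (2010).

\bibitem[Xu26]{Xu26} F.~Xu, \emph{On the cone conjecture and boundedness of rationally connected pairs}, arXiv:2612.18546.

\bibitem[Xu20]{Xu20} J.~Xu, \emph{Homogeneous fibrations on log Calabi--Yau varieties}, Manuscripta Math. 162 (2020).

\end{thebibliography}

\end{document}
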